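# Exact Multifractal Spectrum of the Orthogonality Catastrophe in Random Critical Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the overlap $G$ between the groundstates of a random XX chain with and without a central cut vanishes with the length $L$. For every $\alpha>0$ we prove that the disorder average of $G^\alpha$ is $L^{-\mu(\alpha)+o(1)}$, and we obtain $\mu(\alpha)$ as the root of an explicit equation. This replaces the approximate spectrum of Vasseur and Moore and answers a question they left open. The proof concerns the true groundstates, holds for arbitrarily weak disorder, and does not assume the validity of any renormalization scheme. We also show that $\ln G$ is asymptotically Gaussian and compute its variance. The results carry over to the critical random Ising chain.

## I. Introduction

Changing a single bond of a gapless system can make its new groundstate orthogonal to the old one in the thermodynamic limit [1]. For a clean critical chain cut in two, the overlap decays as $L^{-c/16}$, with $c$ the central charge [2]. At a random singlet critical point [3,4] the overlap fluctuates strongly between samples, and its moments define a whole spectrum of exponents, $\overline{G^\alpha}\sim L^{-\mu(\alpha)}$.

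This spectrum was introduced by Vasseur and Moore [5]. Using the real space renormalization group (RSRG), they found the limits $\mu\simeq\alpha\ln2/4$ at small $\alpha$ and $\mu(\infty)=(3-\sqrt5)/4$. In between, an independence assumption led them to

$$\mu_{\rm approx}(\alpha)=\tfrac14\Big[3-\sqrt{5+4\cdot2^{-\alpha/2}\exp(2^{-\alpha}-1)}\Big].\tag{1}$$

Their numerics deviate from this formula, and they asked whether an exact expression exists. Here we find the exact spectrum and prove that it governs the microscopic XX chain. The central observation is that each half of the chain defines a telegraph process in the logarithm of the RG scale. The overlap counts the flips of the two processes that occur while their sum is positive.

The closest earlier results concern the number of singlets crossing the cut. Its mean, generating function and large deviations are known within the RSRG [6–8], and the same renewal process describes sign changes in Sinai's diffusion [9,10]. That number does not determine $G$, since the cut also rearranges singlets that do not cross it. Rigorous work includes power-law bounds on overlaps in Fermi gases [11] and a proof of the infinite-disorder picture for a classical random field chain [12]. We know of no earlier exact formula for $\mu(\alpha)$, or proof of these exponents for a microscopic chain.

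Section II states the results and writes the overlap as an integral over energy scales. Section III reduces this integral to a counting problem, which is solved in Section IV. Section V discusses extensions and limitations.

## II. Groundstate overlap of the random XX chain

### A. Model and results

We consider

$$H=\tfrac12\sum_{x=-N+1}^{N-1}J_x\,(S_x^+S_{x+1}^-+{\rm h.c.})$$

on $L=2N$ sites, with $N$ even. The $J_x>0$ are independent, identically distributed and not constant, with $\overline{J^{\nu}}+\overline{J^{-\nu}}<\infty$ for some $\nu>0$. This includes the distributions used in Ref. [5]. Let $\Psi_A$ be the groundstate, $\Psi_B$ the groundstate with $J_0$ set to zero, and $G=|\langle\Psi_B|\Psi_A\rangle|$. Below, $c$ and $C$ are positive constants that depend at most on $\alpha$ and the law of $J$.

**Theorem.** *For every $\alpha>0$, as $L\to\infty$,*

$$\ln\overline{G^\alpha}=-\mu(\alpha)\ln L+O\big((\ln\ln L)^C\big),\tag{2}$$

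*where $\mu(\alpha)$ is the unique root in $\big(0,\frac{3-\sqrt5}{4}\big)$ of*

$$\boxed{\ \prod_{k=2}^{\infty}\left[1-\frac{2^{2-\alpha}}{(k-2\mu)^2}\right]^{(-1)^k}=\frac{\mu(3-2\mu)}{(1-\mu)(1-2\mu)}\ }\tag{3}$$

*Moreover,*

$$\frac{\ln G+\frac{\ln2}{4}\ln L}{\ln 2\,\sqrt{(\ln L)/3}}\tag{4}$$

*converges in distribution to a standard Gaussian.*

### B. The overlap as an integral over scales

After Jordan–Wigner and gauge transformations, the one-particle Hamiltonian is $i\mathcal A/2$, where

$$\mathcal A=\sum_xJ_x\,e_x\wedge e_{x+1},\qquad u\wedge v=uv^T-vu^T.$$

Both $\mathcal A_A$ and $\mathcal A_B$ are invertible, because $N$ is even. Define

$$\mathcal S=\mathcal A|\mathcal A|^{-1}=\frac1\pi\int_0^\infty\big[(\omega-\mathcal A)^{-1}-(\omega+\mathcal A)^{-1}\big]d\omega,\qquad\Delta=\tfrac12(\mathcal S_A-\mathcal S_B).$$

The Fermi projectors differ by $-i\Delta$. Its nonzero eigenvalues are $\pm$ the sines of the principal angles between the two Fermi seas, and $G$ is the product of the cosines. Hence

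$$G^2=\det(1+i\Delta)=\det(1-\Delta^T\Delta)^{1/2}.\tag{5}$$

Put $\omega=e^{-\Gamma}$. On the right half, define

$$g_R=e_1^T(\omega+\mathcal A_B)^{-1}e_1,\qquad\psi_R=\sqrt{\omega/g_R}\,(\omega+\mathcal A_B)^{-1}e_1=p_R+q_R.$$

Here $\psi_R$ is a unit vector, $p_R$ is its part on the sublattice of the boundary site, and $q_R$ is the rest. Define $g_L,p_L,q_L$ in the same way, using $e_0$ and $\omega-\mathcal A_B$. Reversing the sign of $\mathcal A_B$ reverses the signs of the $q$'s. Finally, let

$$F=\ln(J_0^2g_Lg_R),\qquad\theta=\frac{e^F}{1+e^F},\qquad\kappa=\frac1{2\cosh(F/2)}.$$

Since $\mathcal A_A-\mathcal A_B$ has rank two, the resolvent identity gives

$$\begin{aligned}\omega\big[(\omega+\mathcal A_B)^{-1}-(\omega+\mathcal A_A)^{-1}\big]={}&\theta(p_L-q_L)(p_L+q_L)^T+\theta(p_R+q_R)(p_R-q_R)^T\\&+\kappa(p_L-q_L)(p_R-q_R)^T-\kappa(p_R+q_R)(p_L+q_L)^T.\end{aligned}$$

Antisymmetrizing and integrating, we obtain the exact formula

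$$\Delta=\frac1\pi\int_{-\infty}^\infty d\Gamma\,\Big[\theta\,(p_L\wedge q_L+q_R\wedge p_R)+\kappa\,(p_L\wedge p_R+q_L\wedge q_R)\Big].\tag{6}$$

### C. A bound from positivity

Approximations to $\Delta$ control the determinant (5) only if $\|\Delta\|$ is not too close to 1. We show that, for any positive couplings,

$$1-\|\Delta\|\ge\tfrac12(1+\Lambda^2)^{-2},\qquad\Lambda=\max_{\|v\|_2=1}\|\Delta v\|_{\ell^1}.\tag{7}$$

The Majorana Hamiltonian $i\sum J_x\eta_x\eta_{x+1}$ is a ferromagnetic transverse field Ising chain, with fields $J_x$ for odd $x$ and exchanges $J_x$ for even $x$. Let $|A\rangle$ and $|B\rangle$ be its groundstates without and with the cut. The XX chain consists of two copies of it, so $\langle B|A\rangle=G^{1/2}$.

The Ising evolution in imaginary time has nonnegative entries in both the $\sigma^z$ and the $\sigma^x$ basis. Applying it to the state polarized along $x$, we see that both groundstates are positive in the first basis and nonnegative in the second. For any products $P_z$ of $\sigma^z$'s and $P_x$ of $\sigma^x$'s, using the two bases in turn gives the Griffiths-type inequality [13]

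$$|\langle B|P_zP_x|A\rangle|\le\langle B|P_x|A\rangle\le\langle B|A\rangle.$$

So the matrix $\mathcal C_{xy}=\langle B|\eta_x\eta_y|A\rangle/\langle B|A\rangle$ has entries of modulus at most 1.

The groundstate conditions read $\mathcal C\mathcal S_A=\mathcal S_B\mathcal C=-i\mathcal C$, and $\mathcal C+\mathcal C^T=2$. With $\mathcal T=\frac12(\mathcal S_A+\mathcal S_B)$, they give $\mathcal C\mathcal T=\mathcal S_B-i$. Thus $\mathcal T^{-1}=-{\rm Im}\,\mathcal C$ also has entries bounded by 1.

Now $\mathcal T^2+\Delta^2=-1$. Write $\|\Delta\|^2=1-\delta^2$, and let $v$ be a unit eigenvector of $\Delta^T\Delta$ with this eigenvalue. Then $v'=\mathcal Tv/\delta$ is another one, and both have $\ell^1$ norm at most $\Lambda/\sqrt{1-\delta^2}$. Therefore

$$1/\delta=v^T\mathcal T^{-1}v'\le\Lambda^2/(1-\delta^2),$$

which implies (7).

## III. Counting the singlets affected by the cut

In this section we show that $G\approx2^{-K/2}$, where $K$ is a count attached to two Brownian paths. The precise statements are Eqs. (10) and (11). We describe the right half; the left half is its mirror image, with $J_{-x}$ in place of $J_x$.

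### A. Records of the disorder

Extend the couplings to an infinite sequence, and define weights by $w_1=1$ and $w_xw_{x+1}=J_x^{-2}$. We realize the disorder by a Skorokhod embedding [14]. First draw $J_0$ and all the unordered pairs $\{J_{2n-1},J_{2n}\}$. Let $V$ be an independent Brownian motion, with $t_0=0$. Let $t_n$ be the first time after $t_{n-1}$ at which $V$ has moved by $\pm|\ln(J_{2n}/J_{2n-1})|$. Order the pair so that this increment equals $\ln(J_{2n}/J_{2n-1})$. The couplings then have the correct law, and

$$w_{2n+1}=e^{-2V(t_n)},\qquad w_{2n+2}=J_{2n+1}^{-2}\,e^{2V(t_n)}.\tag{8}$$

Let $M$ and $m$ be the running maximum and minimum of $V$, and let $R=M-m$ be its range; for this process see Ref. [15]. Let $\hat f(\Gamma)$ be the value of $M+m$ when the range reaches $\Gamma$. It has slope $+1$ while the maximum grows and slope $-1$ while the minimum falls. We call a change of slope a *flip*.

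By Itô's excursion theory [14], excursions deeper than $\Gamma$ below the maximum occur at rate $1/\Gamma$ per unit increase of $M$. Thus the flips form a Poisson process of rate 1 in $\ln\Gamma$. Flips after $\Gamma$ are independent of $\mathcal F_\Gamma$, the information in the initial draw and in both paths up to range $\Gamma$. Also, $\hat f(\Gamma)/\Gamma$ is uniform on $[-1,1]$, by the gambler's ruin formula.

Set $\hat F=\hat f_L+\hat f_R$. Let $\mathcal N(a,b)$ count the flips of both halves in $(a,b]$, and let $K(a,b)$ count those at which $\hat F>0$. Both are zero if $a\ge b$.

### B. Regular scales

Once $R\ge16$, call a time *high* if $M-V\le R^{1/4}$ and *low* if $V-m\le R^{1/4}$. A high *run* lasts from the first high time after a low time until the next low time, and low runs fill the gaps. Call a scale $\Gamma$ *irregular* if one of the following happens on either half:

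1. A run starts at range $\Gamma$ and ends before the range reaches $\Gamma+\Gamma^{1/4}$.
2. There is no flip in $[\Gamma^{1/2},\Gamma]$.
3. There is a flip at $\Gamma$, and $|\hat F(\Gamma)|\le\Gamma^{1/4}$.
4. With $n=\lceil\Gamma^3\rceil$, either $R(t_n)<2\Gamma$, or $|\ln J_x|>\ln^2\Gamma$ for some $|x|\le2n+2$.

The event $\mathcal B_k$ that $[2^k,2^{k+1}]$ contains an irregular scale belongs to $\mathcal F_{2^{k+2}}$, and

$$P(\mathcal B_k)\le C\,2^{-k/2}.\tag{9}$$

Indeed, a run starting at range $\Gamma$ is of type 1 with probability $O(\Gamma^{-3/4})$, by gambler's ruin. Each run has probability at least $c$ of doubling the range, so the mean number of runs per dyadic interval is bounded. Type 2 has probability $O(\Gamma^{-1/2})$. The mean number of type 3 flips per dyadic interval is $O(\Gamma^{-3/4})$, by the uniform law of $\hat f$. Type 4 is rarer than any power of $\Gamma$.

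Put $b=\sqrt L/\ln L$, $b'=\sqrt L\ln L$ and $h=3\ln^2L$. Let $\mathcal E$ be the event that, on both halves:

- The range $R(t_{N/2-1})$ at the end of the chain lies in $[5b,b']$.
- All couplings of the chain obey $|\ln J_x|\le\ln^2L$, and $\mathcal N(1,L)\le\ln^2L$.
- For each $n_0<N/2$ and each sign, the walk $\pm[V(t_n)-V(t_{n_0})]$, $n\ge n_0$, visits $[-h,h]$ at most $\ln^7L$ times before it exceeds $h$.

The complement of $\mathcal E$ is rarer than any power of $L$. The lower bound on the range and the last condition follow from the central limit theorem, applied to successive stretches of $b^2$ and $h^2$ steps. The other conditions follow from Chernoff bounds.

Let $a_L=(\ln\ln L)^{C_0}$, with $C_0$ large. Given $a_0\ge a_L$, let $a$ be the first scale by which each half has flipped six times after $a_0$. *Suppose that $\mathcal E$ holds and that no scale $\Gamma\ge a_0$ is irregular. Then*

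$$\ln G\le-\tfrac{\ln2}{2}K(a,b)+C\ln\ln L.\tag{10}$$

*If $a_0=a_L$, then also*

$$\ln G\ge-\tfrac{\ln2}{2}K(a,b)-C\big[a_L^C+\mathcal N(b,b')\big]\ln\ln L.\tag{11}$$

The rest of this section proves these bounds. We may assume $a<b$.

### C. Effective spins

Number the runs by $j$, with $j$ even for high runs, and let $\xi_j$ be the extreme value reached in run $j$. Above $a_0$ every run sets a record. The flips therefore occur at $\rho_j=|\xi_j-\xi_{j+1}|$, and

$$\rho_j+\rho_j^{1/4}\le\rho_{j+1}\le\rho_j^2.$$

We call a quantity *negligible* at scale $\Gamma$ if it is $O(e^{-\Gamma^c})$. Scales that are a bounded number of flips apart are interchangeable in this definition.

Let the block $I_j$ consist of the sites $2n+1,2n+2\le N$ for which $t_n$ lies in run $j$. With $x\equiv j$ meaning equal parity, define

$$W_j=\sum_{x\in I_j,\ x\equiv j}w_x,\qquad u_j=\sum_{x\in I_j,\ x\equiv j}\sqrt{w_x/W_j}\;e_x,\qquad\gamma_j=\tfrac12\ln(W_jW_{j+1}).$$

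The unit vectors $u_j$ play the role of renormalized spins. By (8) and the absence of type 4 scales,

$$\tfrac12\ln W_j=(-1)^j\xi_j+O(\ln^2\rho_j),\qquad\gamma_j=\rho_j+O(\ln^2\rho_j).$$

Before run $j$, and during run $j+1$, the path stays at least $\rho_{j-2}^{1/4}$ away from $\xi_j$. Hence

$$\sum_{\substack{x\equiv j\\ x\text{ before }I_j\text{ or in }I_{j+1}}}w_x\le\epsilon_jW_j,\qquad\epsilon_j=e^{-\rho_{j-2}^{1/4}}.\tag{12}$$

These estimates hold for every block that is not cut short by the end of the chain. If the last run starting below range $2b$ is cut short, we take its $\xi_j$ to be the extreme reached at the end. The estimates then hold for it too, since the final range is at least $5b$.

We now determine $\psi$ by a variational argument of the kind used for Krein strings [16]. Write $\psi_x=\sqrt{w_x}\,y_x$. The resolvent equation becomes

$$y_{x-1}-y_{x+1}=\omega w_xy_x,\qquad y_{N+1}=0,\qquad y_0^2=\omega/g,\qquad y_1^2=\omega g.\tag{13}$$

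So $y$ is positive and decreases along each sublattice.

Let $\zeta$ be a trial function on one sublattice, equal to 1 at site 0 or 1 and, if odd, equal to 0 at $N+1$. Define a vector $\chi$ by $\chi_x=\sqrt{w_x}\,\zeta_x$ on that sublattice and $\chi_x=(\zeta_{x-1}-\zeta_{x+1})/(\omega\sqrt{w_x})$ on the other. By (13), the sum $\chi\cdot\psi$ telescopes:

$$\chi\cdot\psi=\begin{cases}(\omega g)^{-1/2}&\text{for odd }\zeta,\\(g/\omega)^{1/2}&\text{for even }\zeta.\end{cases}\tag{14}$$

Take $\Gamma\in[a,b]$ in the $j$th *window*, $\gamma_{j-1}+\gamma_j\le2\Gamma\le\gamma_j+\gamma_{j+1}$, and put $Q=W_j+1/(\omega^2W_{j+1})$. Let $\zeta$ live on sublattice $j$ and fall from 1 to 0 across $I_{j+1}$, with drops $\zeta_{x-1}-\zeta_{x+1}$ proportional to $w_x$. Then

$$\chi=\sqrt{W_j}\,u_j+u_{j+1}/(\omega\sqrt{W_{j+1}}),$$

up to an orthogonal remainder of squared norm at most $\epsilon_jW_j$.

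Let $\zeta'$ live on the other sublattice. It falls in the same way from 1 to $1-W_j/Q$ across $I_j$, and then to 0 across $I_{j+2}$. Using (12),

$$\omega^2Q\|\chi'\|^2\le1+\epsilon_{j+1}+2\omega^2QW_{j-1}+Q/W_{j+2}.$$

Inside the window, $\omega^2QW_{j-1}\le2\epsilon_{j+1}^{1/2}$ and $Q/W_{j+2}\le2\epsilon_{j+2}^{1/2}$. So $\omega\|\chi\|\|\chi'\|$ exceeds 1 by a negligible amount. But (14) gives $\omega(\chi\cdot\psi)(\chi'\cdot\psi)=1$, so both Cauchy–Schwarz inequalities are nearly saturated. Up to negligible errors,

$$\psi=\frac{u_j+e^{\Gamma-\gamma_j}u_{j+1}}{\sqrt{1+e^{2(\Gamma-\gamma_j)}}},\qquad(-1)^j\ln g=\tfrac12\ln\frac{W_j}{W_{j+1}}+\ln\big[2\cosh(\Gamma-\gamma_j)\big].\tag{15}$$

Thus $\ln g$ is a rounded zigzag with kinks at the $\gamma_j$. Between $\gamma_{j-1}$ and $\gamma_j$ the zigzag equals $(-1)^j(\ln W_j-\Gamma)$, which is $\hat f+O(\ln^2\Gamma)$, and the current spin is $u_j$.

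### D. High and low energies

On each half, keep the indices $j_-\le j\le j_+$ for which $\gamma_{j-3}\ge a$ and $\gamma_{j+1}\le b$. Let $\mathcal W$ be the span of these spins. Let $\mathcal V\supset\mathcal W$ be spanned by all sites before $I_{j_-}$ and all $u_j$ with $j\ge j_-$. We claim that scales outside $[a,b]$ contribute negligibly to the compression $\Delta_{\mathcal W}$ of $\Delta$ to $\mathcal W$. We also claim that $\Delta-\Delta_{\mathcal V}$ is negligible when $j_-\le j_+$ on both halves. Operator errors are measured in trace norm, at scale $a$.

Consider first $\Gamma<a$. Summing (13) gives $y_ny_{n+1}=\omega\sum_{x>n}\psi_x^2$. Summing it on each sublattice and using monotonicity gives

$$y_ny_{n+1}\le y_0y_1\big/\big(\omega^2w^{\rm odd}_{\le n}w^{\rm even}_{\le n}\big),$$

where the last two factors are the total weights up to $n$. Since $y_0y_1=\omega$, the part of $\psi$ in blocks $j\ge j_-$ has norm at most $\exp(\Gamma-\gamma_{j_--2})$. Its integral over $\Gamma<a$ is negligible.

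Consider next $\Gamma>b$. The spectral representation of $g$ shows that $y_0$ and $y_1$ decrease with $\Gamma$. At $\Gamma=\gamma_j$ with $j=j_++1$, Eq. (15) bounds their squares by $C/W_j$ and $C/W_{j+1}$, with matching parities. By (12), the part of $\psi$ in blocks up to $I_{j_+}$ is then negligible at scale $b$.

For any later block $I_j$, complete or not, let $y_*$ be the value of $y$ at the last site of parity $j-1$ before it. Normalization gives $W_{j-1}y_*^2\le1$. By (12), the sites of parity $j-1$ in $I_j$ contribute at most $\epsilon_{j-1}$ to $\|\psi\|^2$. On the other sites of $I_j$, Eq. (13) shows that $y$ varies by at most $d=\omega\epsilon_{j-1}W_{j-1}y_*$ and that $\sum w_xy_x\le y_*/\omega$. Therefore

$$\sum_{x\in I_j,\ x\equiv j}w_x(y_x-y_{\min})^2\le d\,y_*/\omega\le\epsilon_{j-1}.$$

So $\psi$ is negligibly far from $\mathcal V$. These errors remain negligible after integration. Indeed $\theta,\kappa\le\min(1,e^{F/2})$, and $\zeta\equiv1$ in (14) gives $g\le\omega w^{\rm even}_{\le N}$. On $\mathcal E$ it follows that $\int_b^\infty(\theta+\kappa)\,d\Gamma\le CL$. Together with (15) on $[a,b]$, this proves both claims.

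### E. Loops

Let $F_0$ be $2\ln J_0$ plus the two zigzags. It has slopes $0,\pm2$. The difference $F-F_0$ is bounded, and it decays exponentially away from the kinks, up to negligible errors. There are no type 3 scales, so at each kink $\gamma_j$ we have $|F_0|\ge\frac12\gamma_j^{1/4}$, with the sign of $\hat F(\rho_j)$. We can now evaluate (6) on $\mathcal W$, up to negligible errors.

In window $j$, Eq. (15) gives $p\wedge q=\pm u_j\wedge u_{j+1}/[2\cosh(\Gamma-\gamma_j)]$. Wherever this is not negligible, $\theta$ equals 0 or 1 according to the sign of $F_0(\gamma_j)$. Since $\int d\Gamma/(2\pi\cosh\Gamma)=\frac12$, each kink with $F_0>0$ links two consecutive spins of its half with weight $\frac12$.

Between consecutive kinks $F_0$ is linear and large at both ends. So $\kappa$ matters only near a zero $\Gamma_c$ of $F_0$, where $\kappa=1/[2\cosh(\Gamma-\Gamma_c)]$. At an upward zero both slopes are $+1$, and the $p$'s are the current spins. At a downward zero the $q$'s are. Each zero therefore links the current left and right spins with weight $\frac12$.

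A positive excursion of $F_0$ with $k$ kinks thus produces a closed loop of $k+2$ links. These are the loops obtained in Ref. [5] by superposing two singlet patterns. Distinct loops share no spins, because both slopes must reverse between excursions.

Orient each link from the even to the odd sublattice of the full chain. By (6), all links of a loop are then positive except the one at the downward zero. For the resulting matrix $\Delta_0$, a loop gives $i\Delta_0$ the eigenvalues $\pm\cos[(2l+1)\pi/(k+2)]$, with $0\le l\le k/2$. It contributes

$$\prod_{l=0}^{k/2}\sin^2\frac{(2l+1)\pi}{k+2}=2^{-k}$$

to $\det(1+i\Delta_0)$.

The restriction to $\mathcal W$ removes only a bounded number of the spins met in $[a,b]$, so it leaves a bounded number of open paths. A path of $k$ links has eigenvalues $\cos[l\pi/(k+2)]$, with $1\le l\le k+1$, and contributes $(k+2)2^{-k-1}$. On $\mathcal E$ there are $O(\ln^2L)$ links, so

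$$\ln\det(1+i\Delta_0)=-K(a,b)\ln2+O(\ln\ln L),\qquad1-\|\Delta_0\|\ge c(\ln L)^{-4}.\tag{16}$$

For $C_0$ large, the negligible errors are $O(e^{-(\ln\ln L)^2})$, smaller than any power of $1/\ln L$. Hence (16) holds for $\Delta_{\mathcal W}$ as well. Compression lowers singular values, so (5) gives $G^2\le\det(1+i\Delta_{\mathcal W})$. This proves (10).

To prove (11), we first repeat the construction with $a_0$ replaced by a large power of $\ln L$. Then $\|\Delta-\Delta_{\mathcal V}\|\le1/L$ and $\dim\mathcal V\le(\ln L)^C$. Each spin has $\|u_j\|_{\ell^1}\le(\ln L)^C$. Indeed, by the last condition in $\mathcal E$, at most $\ln^7L$ of its entries come from points within $h$ of the extreme of the walk on the block, and the others are at most $e^{-\ln^2L}$. Thus $\Lambda\le(\ln L)^C$, and (7) gives

$$1-\|\Delta\|\ge(\ln L)^{-C}.$$

Now return to $a_0=a_L$. This gap allows us to replace $\Delta$ by $\Delta_{\mathcal V}$ in (5). Taking a Schur complement of the positive matrix $1+i\Delta_{\mathcal V}$ gives

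$$\det(1+i\Delta_{\mathcal V})\ge\det(1+i\Delta_{\mathcal W})\,(1-\|\Delta\|)^{\dim\mathcal V-\dim\mathcal W}.$$

The absence of type 2 and type 4 scales leaves at most $a_L^C$ sites before $I_{j_-}$. There are at most $\mathcal N(b,b')+C$ blocks after $I_{j_+}$. This proves (11).

## IV. Multifractal spectrum

We now compute the moments of $z^K$, with $z=2^{-\alpha/2}$, and transfer the result to $G^\alpha$.

### A. Generating function of one loop

Let $\tau=\ln\Gamma$, $X=\hat F/2\Gamma\in[-1,1]$ and $\sigma=\frac12d\hat F/d\Gamma\in\{0,\pm1\}$. The pair $(X,\sigma)$ is a Markov process with

$$dX/d\tau=\sigma-X.$$

The velocity jumps from $\pm1$ to $0$ at rate 2, and from $0$ to each of $\pm1$ at rate 1. This is a three-state run-and-tumble particle in a harmonic trap; stationary laws of such particles were obtained in Ref. [17].

Start from $X>0$, or from $(0,+)$. Let $T$ be the time of the next downward crossing of zero, and $k$ the number of flips before it. For $0<z\le1$, define

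$$h_\sigma(X)=\overline{z^ke^{(2-s)T}},\qquad\phi_z(s)=h_+(0).$$

Whenever $h$ is bounded, conditioning on the first flip gives

$$\begin{aligned}(1-X)h_+'&=sh_+-2zh_0,\\-Xh_0'&=sh_0-z(h_++h_-),\\-(1+X)h_-'&=sh_--2zh_0,\end{aligned}\tag{17}$$

with $h_-(0)=1$.

For $z=1$, these differential equations have the solution

$$(h_+,h_0,h_-)=(1+X)^{-s}\big((1+X)^2,\ (1+X)(X+s-1),\ X^2+2(s-1)X+s^2-s-1\big).$$

It is strictly positive on $[0,1]$ when $s>\varphi=(1+\sqrt5)/2$. Optional stopping then gives $P(T>\tau)\le Ce^{-(2-s)\tau}$ for each $\varphi<s<2$, uniformly in the initial state. So $h$ is indeed bounded for $\varphi<s\le2$ and all $z\le1$. It is also bounded away from zero, since with probability at least $c$ we have $k\le2$ and $T\le2$.

To solve (17), expand $h_+\pm h_-=\sum_nc_n^\pm X^n$. Eliminating $h_0$ gives

$$c^+_{n+1}=\frac{n+s}{n+1}\,c_n^-,\qquad c^-_{n+1}=\frac{n+s}{n+1}\Big[1-\frac{4z^2}{(n+s)^2}\Big]c_n^+.$$

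This yields two independent solutions that are analytic in $|X|<1$. The Wronskian of (17) is proportional to $[X(1-X^2)]^{-s}$, so every solution bounded at $X=0$ is a combination of these two.

The coefficient of $X^n$ in $2h_+$ is

$$\binom{n+s-1}{n}\Bigg[c_0^+\prod_{\substack{i<n\\ i\text{ even}}}\Big(1-\frac{4z^2}{(i+s)^2}\Big)+c_0^-\prod_{\substack{i<n\\ i\text{ odd}}}\Big(1-\frac{4z^2}{(i+s)^2}\Big)\Bigg].$$

Unless the bracket tends to zero, $h_+$ diverges as $(1-X)^{-s}$. Since $c_0^\pm=\phi_z\pm1$, boundedness forces

$$\phi_z(s)=\frac{1-\Pi(z,s)}{1+\Pi(z,s)},\qquad\Pi(z,s)=\prod_{i\ge0}\Big[1-\frac{4z^2}{(i+s)^2}\Big]^{(-1)^i}.\tag{18}$$

At $z=1$ the product telescopes to $(s-2)(s+1)/[s(s-1)]$, so $\phi_1=1/(s^2-s-1)$. This is the Laplace transform of the Refael–Moore waiting time [6].

### B. The exponent

Flips are not counted during negative excursions. By symmetry, a full cycle has generating function $\phi_z\phi_1$, and we choose $s$ so that

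$$\phi_z(s)\,\phi_1(s)=1,\qquad\text{that is,}\qquad\phi_z(s)=s^2-s-1.\tag{19}$$

On $(\varphi,2]$, the function $\phi_z$ is positive and decreasing, and $\phi_z(2)<1$ for $z<1$. The polynomial increases from 0 to 1. There is therefore exactly one root. By (18), Eq. (19) is equivalent to $\Pi(z,s)+\Pi(1,s)=0$. With $s=2-2\mu$, this is Eq. (3).

Extend $h$ to $X<0$ as $\phi_z(s)$ times the mirror image of its $z=1$ version. Equation (19) makes the two pieces agree at crossings in both directions. Hence $z^Ke^{2\mu\tau}h_\sigma(X)$ is a martingale. As $h$ is bounded above and below,

$$c\,(b/a)^{-2\mu}\le\mathbb E\big[z^{K(a,b)}\,\big|\,\mathcal F_a\big]\le C\,(b/a)^{-2\mu}\tag{20}$$

for every stopping scale $a\le b$. The upper bound is trivial for $a>b$.

### C. Disorder averages

The key fact is that $2\mu<(3-\sqrt5)/2<\frac12$. Irregular scales are therefore rare even among the samples that dominate $\overline{G^\alpha}$.

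For the upper bound, sort samples by their last irregular scale, which is finite by (9). If it lies in $[2^k,2^{k+1}]$ and exceeds $a_L$, apply (10) with $a_0=2^{k+2}$. If there is none above $a_L$, use $a_0=a_L$. The ratio $a/a_0$ is independent of $\mathcal F_{a_0}$, and it has finite moments of every order below 1. Equations (9) and (20) give

$$\overline{G^\alpha}\le P(\mathcal E^c)+(\ln L)^C\,b^{-2\mu}\Big[a_L^{2\mu}+\sum_k2^{-k/2}\,2^{2\mu k}\Big]\le(\ln L)^CL^{-\mu}.$$

For the lower bound, start from $\overline{z^{K(1,b)}}\ge c\,b^{-2\mu}$ and discard three events:

- Irregular scales above $a_L$ contribute at most $Cb^{-2\mu}\sum_{2^{k+1}\ge a_L}2^{-k(1/2-2\mu)}$, by (9) and (20).
- The event $\mathcal N(b,b')>(\ln\ln L)^2$ is independent of $\mathcal F_b$, and its probability tends to zero.
- The event $\mathcal E^c$ is rarer than any power of $L$.

Each contributes $o(b^{-2\mu})$. On the remaining samples, (11) gives $G^\alpha\ge z^{K(1,b)}e^{-(\ln\ln L)^C}$. This proves (2).

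### D. Typical overlap and limiting forms

Write $\Pi=(s-2z)\,\Xi(z,s)$. At $z=1$, $s=2$,

$$\partial_z\ln\Xi=\frac12+8\sum_{i\ge1}\frac{(-1)^{i+1}}{i(i+4)}=\frac53.$$

Expanding $\Pi(z,s)+\Pi(1,s)=0$ with $z=e^{-t}$ gives

$$s-2=-t+\tfrac43t^2+O(t^3).\tag{21}$$

The count $K$ is a sum over independent cycles, whose lengths and flip numbers have finite variances. By the central limit theorem for regenerative processes [18], it is asymptotically Gaussian. Differentiating (19) identifies its mean and variance per unit $\tau$ with the coefficients in (21), namely $1$ and $\frac83$.

With probability tending to one, (10) and (11) hold with $a_0=a_L$ and give

$$\ln G=-\tfrac{\ln2}{2}K(1,b)+O\big((\ln\ln L)^C\big).$$

Since $\ln b=\frac12\ln L-\ln\ln L$, this proves (4) and completes the proof of the theorem.

Equations (21) and (18) also give

$$\mu(\alpha)=\frac{\ln2}{4}\alpha-\frac{(\ln2)^2}{6}\alpha^2+O(\alpha^3)\qquad(\alpha\to0),$$

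$$\mu(\alpha)=\frac{3-\sqrt5}{4}-\frac{2^{-\alpha}}{\sqrt5}\sum_{i\ge0}\frac{(-1)^i}{(i+\varphi)^2}+O(4^{-\alpha})\qquad(\alpha\to\infty).$$

The leading terms confirm the two limits of Ref. [5]. The approximation (1) fails at the next order in both: it has $11/48$ in place of $1/6$, and it approaches its limit as $2^{-\alpha/2}$. For the mean overlap, (3) gives $\mu(1)\approx0.112$, against $0.102$ from (1).

## V. Conclusion

We have found the exact multifractal orthogonality spectrum for all $\alpha>0$, and proved that it is universal for random XX chains. By Section II C, the critical transverse field Ising chain with identically distributed fields and exchanges has overlap $G^{1/2}$. Its spectrum is therefore $\mu(\alpha/2)$.

The loop calculation also gives the joint statistics of the $n$ modified and $n_e$ crossing singlets considered in Ref. [5]. A loop with $k$ flips has $n=1+k/2$ and $n_e=2$. With weights $u^nv^{n_e}$, Eq. (19) becomes $uv^2\phi_{\sqrt u}(s)=s^2-s-1$. At $u=1$ this returns the exponent $(3-\sqrt{5+4v})/4$ of Refs. [7,8].

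The RSRG of Ref. [5] produces the same singlet patterns for the XX, XXZ and Heisenberg chains, so Eq. (3) is also its prediction for those interacting models. Our proof relies on free fermions and does not establish the result there. Negative moments of $G$, and the conjecture of Ref. [5] on the Loschmidt echo, also remain open.
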